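\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A characterization of the Grassmann graphs: a short proof]
{A characterization of the Grassmann graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koolen, Lv and Gavrilyuk that, for
$D\geq 3$, the intersection numbers of $J_2(2D+3,D)$ determine the graph.
The same proof covers $J_3(2D+2,D)$, a case they left open.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a prime power $q$ and integers $n\geq 2D\geq 2$, the vertices of the
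Grassmann graph $J_q(n,D)$ are the $D$-dimensional subspaces of
$\mathbb{F}_q^n$, and its edges are the pairs of subspaces whose
intersection has dimension $D-1$. It is a distance-regular graph of
diameter $D$. Deciding which of the known distance-regular graphs are
determined by their intersection numbers is a basic step towards their
classification; see the survey \cite{survey}.

Let $D\geq 3$. Metsch \cite{m95} proved that $J_q(n,D)$ is determined in
this sense if $n\geq 2D+2$ and $q\geq 4$, if $n\geq 2D+3$ and $q=3$, and if
$n\geq 2D+4$ and $q=2$. For $n=2D+1$ the statement is false, because of the
twisted Grassmann graphs of Van Dam and Koolen \cite{vdk}. For $n=2D$ and
large $D$ it was proved by Gavrilyuk and Koolen \cite{gk}. Koolen, Lv and
Gavrilyuk \cite{klg} added the graphs $J_2(2D+3,D)$. More precisely, they
showed that a distance-regular graph with classical parameters
$(D,2,2,\beta)$ and $\beta\geq 2^{D+4}-2$ is a Grassmann graph.

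Their proof has two stages. The first partitions the edges into large
cliques, called lines. It uses a bound on claws, the least eigenvalue of the
local graphs, a forbidden subgraph derived from that eigenvalue, and a
refined Bose--Laskar argument. The second stage verifies that the lines
satisfy the axioms of Ray-Chaudhuri and Sprague \cite{rcs}, and for this the
reader is referred to \cite{m95}.

We replace each stage by one short argument. To find the line on an edge, we
count the nonadjacent pairs among the common neighbors of its ends
(Lemma~\ref{l:count}). To see that all lines attain the Delsarte bound, we
compute the trace of one projection (Theorem~\ref{t:trace}). The axioms are
then immediate. Claws and local eigenvalues play no part, and no lemma of
\cite{klg} or \cite{m95} is used. Apart from textbook facts, the only result
we quote is the theorem of Ray-Chaudhuri and Sprague, on which the earlier
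proofs also end.

The proof is the same for every $q$, so we give it for classical parameters
$(D,q,q,\beta)$ with
\[
\beta\geq 2q(q+1)\,\frac{q^D-1}{q-1}+q .
\]
This range contains the theorems of \cite{klg} and \cite{m95} stated above.
It also contains $J_3(2D+2,D)$, which is listed as open in \cite{klg} and,
as far as we know, has not been settled since.

Both arguments have precursors. Babai and Wilmes \cite{bw} used the density
of the common neighborhood of an edge to prove an asymptotic form of Metsch's
clique theorem, and related counts appear in \cite{lwyc} and
\cite[Section~4]{bruck}. Lemma~\ref{l:count} is an exact version of this
idea, with a constant good enough for our purpose. Lv and Koolen
\cite[Section~4]{lk}, who credit the idea to \cite{ltk}, used the kernel of
the incidence matrix to show that \emph{most} vertices lie only on Delsarte
cliques; further work is then needed for the other vertices. For rank
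arguments of this kind in strongly regular graphs, see \cite{klmp} and
\cite[Appendix~B]{probing}. What we add is to weigh each vertex by a diagonal
entry of the projection onto this kernel. The count then becomes exact and
deals with \emph{all} vertices at once.

Section~\ref{s:prelim} fixes notation and states the results we quote.
Section~\ref{s:cliques} contains the two arguments on cliques, and
Section~\ref{s:main} combines them.

\section{Definitions and preliminaries}\label{s:prelim}

\subsection{Basic notation}
Graphs are finite and simple. For a graph $G$ we write $V(G)$ for the vertex
set, $A$ for the adjacency matrix and $\partial$ for the distance. A
\emph{clique} is a set of pairwise adjacent vertices, and $\chi_C$ is the
characteristic vector of a set $C\subseteq V(G)$.

\subsection{Distance-regular graphs}
A connected graph $G$ of diameter $D$ is \emph{distance-regular} if, whenever
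$\partial(x,y)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors of $y$ at
distance $i-1$, $i$, $i+1$ from $x$ depend only on $i$. These are the
\emph{intersection numbers}. The valency is $k=b_0$, and the number $k_i$ of
vertices at distance $i$ from a given vertex satisfies
$k_{i+1}c_{i+1}=k_ib_i$.

Let $\theta$ be an eigenvalue of $G$, and let $u_0=1,u_1,\dots,u_D$ satisfy
\begin{equation}\label{e:rec}
c_i(u_{i-1}-u_i)+b_i(u_{i+1}-u_i)=(\theta-k)u_i\qquad(0\leq i\leq D),
\end{equation}
where the terms with $c_0=0$ and $b_D=0$ are omitted. Then the orthogonal
projection $E$ onto the eigenspace of $\theta$ has entries
\begin{equation}\label{e:biggs}
E_{xy}=\frac{u_{\partial(x,y)}}{\sum_{i=0}^D k_iu_i^2};
\end{equation}
see \cite[Section~4.1]{bcn}.

Fix an integer $q\geq 2$ and put $[j]=(q^j-1)/(q-1)$. The graph $G$ has
\emph{classical parameters} $(D,q,\alpha,\beta)$ if
$b_i=([D]-[i])(\beta-\alpha[i])$ and $c_i=[i](1+\alpha[i-1])$ for all $i$.
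We only need the case $\alpha=q$. With the notation
\[
r=[D],\qquad s=\beta+1,
\]
which we keep throughout, the intersection numbers are then
\begin{equation}\label{e:par}
k=r\beta,\qquad b_i=(r-[i])(s-[i+1]),\qquad c_i=[i]^2 .
\end{equation}
The eigenvalues are $q^{-i}b_i-[i]$ for $0\leq i\leq D$
\cite[Corollary~8.4.2]{bcn}, so the least one is $-r$. The graph $J_q(n,D)$
has classical parameters $(D,q,q,[n-D+1]-1)$ \cite[Theorem~9.3.3]{bcn}.

\begin{lemma}\label{l:E}
Let $G$ be distance-regular with classical parameters $(D,q,q,\beta)$. The
orthogonal projection $E$ onto the eigenspace of $-r$ is given by
\[
E_{xy}=\Bigl(1-\frac rs\Bigr)u_{\partial(x,y)},\qquad\text{where}\quad
u_0=1,\quad u_i=-\frac{[i]}{s-[i]}\,u_{i-1}\quad(1\leq i\leq D).
\]
\end{lemma}

\begin{proof}
Note that $s>[i]$ for $1\leq i\leq D$, as $b_{i-1}>0$. By \eqref{e:par}, the
two terms on the left of \eqref{e:rec} equal $-s[i]u_i$ and $-s(r-[i])u_i$.
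Their sum is $-sru_i=(-r-k)u_i$, so \eqref{e:rec} holds with $\theta=-r$.

Put $p_i=k_iu_i^2$ for $0\leq i\leq D$, and $p_{D+1}=0$. By \eqref{e:par} we
have $(s-[i+1])p_{i+1}=(r-[i])p_i$, that is,
\[
(s-r)p_i=(s-[i])p_i-(s-[i+1])p_{i+1}\qquad(0\leq i\leq D).
\]
Summing gives $(s-r)\sum_i p_i=s$. Now apply \eqref{e:biggs}.
\end{proof}

\subsection{Partial linear spaces}
A \emph{partial linear space} is a set of points with a family of subsets,
called lines, such that each line has at least two points and two points lie
on at most one line. In its \emph{point graph}, two points are adjacent if
they lie on a line. Distances are taken in this graph, so a point is at
distance $1$ from a line if it is not on the line but has a neighbor on it.

\begin{theorem}[Ray-Chaudhuri and Sprague \cite{rcs}; see
{\cite[Theorem~9.3.9]{bcn}}]\label{t:rcs}
Let $q\geq 2$ be an integer. Suppose that a finite partial linear space with
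connected point graph $G$ has the following properties.
\begin{enumerate}[(1)]
\item No line has fewer than $q^2+q+1$ points.
\item Every point lies on at least $q+2$ lines.
\item If a point $x$ is at distance $1$ from a line $L$, then exactly $q+1$
lines through $x$ meet $L$.
\item If $\partial(x,y)=2$, then exactly $q+1$ lines through $x$ are at
distance $1$ from $y$.
\end{enumerate}
Then $q$ is a prime power and $G\cong J_q(n,d)$ for some integers
$n\geq 2d$.
\end{theorem}

\section{A counting argument and a trace argument}\label{s:cliques}

The first result produces the lines. It does not need distance-regularity.

\begin{lemma}\label{l:count}
Let $G$ be a $k$-regular graph in which adjacent vertices have exactly
$\lambda$ common neighbors and distinct nonadjacent vertices have at most
$\mu$, where $\mu\geq 2$. Put $h=(\lambda-\mu+2)/2$, and suppose that $h>0$
and
\begin{equation}\label{e:hyp}
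(\mu-1)(k-\lambda-1)<2h^2 .
\end{equation}
Then every edge lies in exactly one maximal clique with more than
$(\lambda+\mu+2)/2$ vertices.
\end{lemma}

\begin{proof}
Fix an edge $xy$, and let $W$ be the subgraph induced on the $\lambda$ common
neighbors of $x$ and $y$. As $(\lambda+\mu+2)/2=\lambda-h+2$, we must show
that $W$ has exactly one maximal clique with more than $\lambda-h$ vertices.
For $z\in W$, let $\bar d(z)$ be the number of other vertices of $W$ that are
not adjacent to $z$.

Let $Y$ consist of the $k-\lambda-1$ neighbors of $x$ outside $W\cup\{y\}$.
A vertex $z\in W$ has $\lambda$ common neighbors with $x$. One is $y$, and
$\lambda-1-\bar d(z)$ lie in $W$, so $\bar d(z)$ lie in $Y$. A vertex of $Y$
is not adjacent to $y$ and shares the neighbor $x$ with it, so it has at most
$\mu-1$ neighbors in $W$. Counting the edges between $W$ and $Y$, we get
\begin{equation}\label{e:sum}
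\sum_{z\in W}\bar d(z)\leq(\mu-1)(k-\lambda-1)<2h^2 .
\end{equation}

Two nonadjacent vertices $z,z'$ of $W$ have at most $\mu-2$ common neighbors
in $W$. Every other vertex of $W$, including $z$ and $z'$, is counted by
$\bar d(z)$ or $\bar d(z')$. Hence
$\bar d(z)+\bar d(z')\geq\lambda-\mu+2=2h$, and so the vertices with
$\bar d(z)<h$ form a (possibly empty) clique. Extend it to a maximal clique
$C$ of $W$, and put $t=\lambda-|C|$.

Each $z\in W\setminus C$ is nonadjacent to some vertex of $C$. It therefore
has at most $\mu-2$ neighbors in $C$, and at least $|C|-\mu+2=2h-t$
non-neighbors there. Thus
\[
\sum_{z\in W\setminus C}\bar d(z)\geq th,\qquad
\sum_{z\in C}\bar d(z)\geq t(2h-t).
\]
By \eqref{e:sum}, the first inequality gives $t<2h$. The two together give
$t(3h-t)<2h^2$, that is, $(h-t)(2h-t)>0$. Hence $t<h$ and $|C|>\lambda-h$.

Any other maximal clique $C'$ of $W$ has a vertex outside $C$, so
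$|C'\cap C|\leq\mu-2$. Therefore $|C'|\leq\mu-2+t<\mu-2+h=\lambda-h$.
\end{proof}

The second result shows that lines of moderate size must have the largest
possible size.

\begin{theorem}\label{t:trace}
Let $G$ be distance-regular with classical parameters $(D,q,q,\beta)$, and
let $E$ be as in Lemma~\ref{l:E}. Let $\cL$ be a family of cliques, called
lines, such that every edge lies in exactly one line and $|L|(|L|-1)>k$ for
all $L\in\cL$. Then every vertex is on exactly $r$ lines, and every line $L$
satisfies $|L|=s$ and $E\chi_L=0$.
\end{theorem}

\begin{proof}
Since $u_1=-1/\beta$, every line $L$ satisfies
\[
\|E\chi_L\|^2=\chi_L^{\top}E\chi_L
=\Bigl(1-\frac rs\Bigr)\,|L|\,\frac{s-|L|}{\beta}.
\]
So $|L|\leq s$ (the Delsarte bound), with equality only if $E\chi_L=0$. Let
$\tau(x)$ be the number of lines through a vertex $x$. From
$\sum_{L\ni x}(|L|-1)=k=r(s-1)$ we get $\tau(x)\geq r$, with equality exactly
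when all lines through $x$ have size $s$. Call $x$ \emph{good} in this case,
and \emph{bad} otherwise. It suffices to show that no vertex is bad.

Let $K$ be the space of real functions on $V(G)$ that sum to zero on every
line. For $f\in K$,
\[
0=\sum_{L\in\cL}\Bigl(\sum_{x\in L}f(x)\Bigr)^2
=f^{\top}(A+rI)f+\sum_{x}(\tau(x)-r)f(x)^2 .
\]
As $A+rI$ is positive semidefinite, both terms on the right are zero. Hence
$Af=-rf$, and $f$ vanishes at the bad vertices. So the orthogonal projection
$P$ onto $K$ satisfies $P_{xx}\leq E_{xx}=1-r/s$ for every $x$, and
$P_{xx}=0$ for bad $x$.

Put $w(x)=\sum_{L\ni x}1/|L|$. If $x$ is good, then $w(x)=r/s$. If $x$ is
bad, the hypothesis on the lines still gives
$w(x)<\sum_{L\ni x}(|L|-1)/k=1$. Consequently
\[
P_{xx}\leq 1-w(x)\quad\text{for all $x$, with strict inequality if $x$ is bad.}
\]
On the other hand, $K$ is defined by $|\cL|$ linear equations, so
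\[
\sum_x P_{xx}=\dim K\geq |V(G)|-|\cL|=\sum_x\bigl(1-w(x)\bigr).
\]
Hence there is no bad vertex.
\end{proof}

\section{Uniqueness of $J_2(2D+3,D)$}\label{s:main}

\begin{theorem}\label{t:main}
Let $G$ be a distance-regular graph with classical parameters
$(D,q,q,\beta)$, where $D\geq 3$, $q\geq 2$ and
\[
\beta\geq 2q(q+1)[D]+q .
\]
Then $q$ is a prime power, and there is an integer $n\geq 2D$ such that
$\beta=[n-D+1]-1$ and $G\cong J_q(n,D)$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{l:count} with $\lambda=a_1=\beta-1+q(r-1)$ and
$\mu=c_2=(q+1)^2$. Here
\[
k-\lambda-1=b_1=(r-1)(\beta-q),\qquad 2h=(\beta-q)+q(r-q-2).
\]
Since $D\geq 3$, we have $r\geq q^2+q+1>q+2$. So $h>0$, and the bound
$\beta-q\geq 2q(q+1)r$ gives
\[
4h^2>(\beta-q)\bigl(\beta-q+2q(r-q-2)\bigr)
\geq(\beta-q)\cdot 2q(q+2)(r-1)=2(\mu-1)b_1 .
\]
This is \eqref{e:hyp}. Take as lines the maximal cliques with more than
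$(\lambda+\mu+2)/2$ vertices. Every edge lies in exactly one line, so we have
a partial linear space with point graph $G$.

A line $L$ has $|L|-1>(\lambda+\mu)/2>\beta/2$, whence
$|L|(|L|-1)>\beta^2/4\geq r\beta=k$. By Theorem~\ref{t:trace}, each point is
on $r$ lines, and each line $L$ has $s$ points and satisfies $E\chi_L=0$. As
$s>r\geq q^2+q+1$, Conditions (1) and (2) of Theorem~\ref{t:rcs} hold.

Suppose that $x$ is at distance $1$ from a line $L$ and has $\psi$ neighbors
on it. The other points of $L$ are at distance $2$ from $x$, so
$(E\chi_L)_x=0$ reads $\psi u_1+(s-\psi)u_2=0$. Since
$u_2/u_1=-(q+1)/(s-q-1)$, we obtain $\psi=q+1$. These neighbors lie on
distinct lines through $x$, which proves Condition (3). If
$\partial(x,y)=2$, then each line through $x$ contains $0$ or $q+1$ of the
$(q+1)^2$ common neighbors of $x$ and $y$. This proves Condition (4).

By Theorem~\ref{t:rcs}, $q$ is a prime power and $G\cong J_q(n,d)$ with
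$n\geq 2d$. Comparing diameters gives $d=D$, and comparing valencies gives
$\beta=[n-D+1]-1$.
\end{proof}

The case $q=2$ contains the main theorem of \cite{klg}.

\begin{corollary}[{\cite[Theorem~4.1]{klg}}]\label{c:klg}
Suppose that a distance-regular graph $G$ has classical parameters
$(D,2,2,\beta)$ with $D\geq 3$ and $\beta\geq[D+4]-1=2^{D+4}-2$. Then there
is an integer $\ell\geq 3$ such that $\beta=[D+\ell+1]-1$ and
$G\cong J_2(2D+\ell,D)$. In particular, the intersection numbers of
$J_2(2D+3,D)$ determine it up to isomorphism.
\end{corollary}

\begin{proof}
We have $\beta\geq 16r+14>12r+2$, so Theorem~\ref{t:main} applies. Put
$\ell=n-2D$. Then $[D+\ell+1]-1=\beta\geq[D+4]-1$ forces $\ell\geq 3$.
\end{proof}

\begin{corollary}\label{c:q3}
If $D\geq 3$, $q\geq 3$ and $n\geq 2D+2$, then the intersection numbers of
$J_q(n,D)$ determine it up to isomorphism. In particular, this holds for
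$J_3(2D+2,D)$.
\end{corollary}

\begin{proof}
Here $\beta\geq[D+3]-1=q^3r+q^2+q$, and $q^3\geq 2q(q+1)$ for $q\geq 3$.
Apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
For $D\geq 3$ and $n\geq 2D+2$, the only graphs not covered are
$J_2(2D+2,D)$. For them $\beta=8r+6$, and \eqref{e:hyp} fails. By the proof
of Theorem~\ref{t:main}, it would be enough to partition the edges into
cliques $L$ with $|L|(|L|-1)>k$. This inequality cannot be relaxed in
Theorem~\ref{t:trace}: in $J_q(2D+1,D)$, the cliques formed by the
hyperplanes of a $(D+1)$-dimensional subspace partition the edges and satisfy
$|L|(|L|-1)=k$, yet $|L|=[D+1]<s$.
\end{remark}

\end{document}
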